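\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bs}{\varSigma}
\newcommand{\T}{\varTheta}
\newcommand{\vg}{\varGamma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}(2,\bbR)}
\newcommand{\gl}{\mathfrak{gl}(2,\bbR)}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\title[Homogeneous connections with skew-symmetric Ricci tensor]
{Locally homogeneous surface connections with skew-symmetric Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Derdzinski's theorem that locally homogeneous
surface connections with skew-symmetric Ricci tensor, with or without torsion,
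are locally left-invariant connections on Lie groups. A frame with constant
Christoffel symbols is obtained from one application of the inverse mapping
theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The subject of this note is the following assumption on a connection $\nabla$,
possibly with torsion, on a surface $\bs$:
\begin{equation}\label{hyp}
\nabla\ \text{is locally homogeneous and its Ricci tensor}\ \rho\
\text{is skew-symmetric.}
\end{equation}
Kowalski, Opozda and Vl\'a\v sek \cite{kov00} classified the torsionfree
connections with (\ref{hyp}). Derdzinski \cite[Theorem~9.1]{derdzinski}
admitted torsion, and proved that (\ref{hyp}) makes $\nabla$ locally equivalent
to a left-invariant connection on a Lie group. He settled the flat case first,
by analyzing the covariant derivative of the torsion form and making explicit
changes of frame, and then treated the non-flat case, in several subcases, with
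the aid of the recurrence form of $\rho$.

Derdzinski's theorem also follows from the classification of all locally
homogeneous connections on surfaces, due to Opozda \cite{opozda04} in the
torsionfree case and to Arias-Marco and Kowalski \cite{amk} in general.
Kowalski, Opozda and Vl\'a\v sek \cite{kov04} and Guillot and S\'anchez Godinez
\cite{guillot} approached that classification through Lie's list of transitive
Lie algebras of vector fields in the plane. Brozos-V\'azquez, Garc\'\i a-R\'\i o
and Gilkey \cite{bgg} found a short proof of it which avoids the list. They
start from the transitivity of the Killing algebra, decompose this algebra into
generalized eigenspaces of one of its elements, and examine the Killing
equations in each of the resulting cases.

We prove Derdzinski's theorem directly (Theorem~\ref{main}), using neither
Killing fields nor any classification. The only case needing separate mention
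is the trivial one of a flat torsionfree connection. The general classification
is not reproved here.

The argument rests on two facts. By Section~\ref{ricci}, there is a local frame
in which the connection matrix is scalar. By Section~\ref{algebra}, every
subspace $\fh$ of $\gl$ not containing $\Id$ has a complement $\fk$ which is an
associative algebra containing $\Id$. In Section~\ref{homog} we take $\fh$ to
be the isotropy algebra of the invariant tensors of $\nabla$. A change of frame
with values in $\fk$ then makes the components of these tensors constant, keeps
the connection matrix inside $\fk$, and thereby forces the Christoffel symbols
to be constant as well.

The first of the two facts is not new: it is contained in
\cite[Sections 3--4]{derdzinski} and, for torsionfree connections, goes back to
Norden \cite[\S89]{norden}. Adjoining covariant derivatives until the isotropy
algebra stops decreasing is Singer's device \cite{singer}, adapted to affine
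connections by Opozda \cite{opozda97}, and fixing a frame by normalizing
components is Cartan's. Our contribution is the use of the complement $\fk$,
which replaces the case analysis.

Section~\ref{wong}, not needed for Theorem~\ref{main}, records how
Section~\ref{ricci} also yields the simplified version of Wong's coordinate
form \cite{wong} established in \cite{derdzinski}.

\section{Preliminaries}\label{prel}
Surfaces are connected, and everything is of class $C^\infty$. The torsion,
curvature and Ricci tensors of a connection $\nabla$ on a surface $\bs$ are
\begin{gather*}
\T(u,v)=\nabla_uv-\nabla_vu-[u,v],\qquad
R(u,v)=\nabla_v\nabla_u-\nabla_u\nabla_v+\nabla_{[u,v]},\\
\rho(u,v)=\tr\,[\,w\mapsto R(u,w)v\,].
\end{gather*}
A diffeomorphism is \emph{affine} if it preserves the connections involved. One
calls $\nabla$ \emph{locally homogeneous} if, for any $x,y\in\bs$, some affine
diffeomorphism between open subsets of $\bs$ sends $x$ to $y$. It is
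\emph{locally equivalent} to a connection on a surface $\bs'$ if each point of
$\bs$ has a neighborhood affinely diffeomorphic to an open subset of $\bs'$.

We write a local frame as a row $e=(e_1,e_2)$. Its \emph{connection matrix} is
the $\gl$-valued $1$-form $\omega$ with $\nabla_ve=e\,\omega(v)$, and its
\emph{Christoffel symbols} are the entries of $\omega(e_1)$ and $\omega(e_2)$.

Let $J$ be a finite list of tensor fields. The components $J[e]$ of $J$ in the
frame $e$ form a function valued in a direct sum $W$ of tensor spaces over
$\bbR^2$. Denoting by a dot the standard action of $\GL$ on $W$, and also the
derived action of $\gl$, we have, for $\GL$-valued functions $a$ and vector
fields $v$,
\begin{equation}\label{cmp}
\text{a)}\ \ J[ea]=a^{-1}\cdot J[e],\qquad
\text{b)}\ \ (\nabla_vJ)[e]=d_v(J[e])+\omega(v)\cdot J[e].
\end{equation}

We will use one textbook fact about Lie-group actions: orbits are initial
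submanifolds \cite[Theorem~5.14]{kms}. In our setting it reads as follows.
Give the orbit $\mathcal O$ of a point $w\in W$ the manifold structure of the
quotient of $\GL$ by the isotropy group of $w$, so that
$T_w\mathcal O=\gl/\fh$ for $\fh=\{A\in\gl:A\cdot w=0\}$. Then
\begin{equation}\label{orb}
\text{a smooth mapping into $W$ with values in $\mathcal O$ is smooth into
$\mathcal O$.}
\end{equation}

The next lemma is well known.

\begin{lem}\label{lie}
If the Christoffel symbols and the torsion components of $\nabla$ are constant
in some frame $e$ defined near $x\in\bs$, then a neighborhood of $x$ is
affinely diffeomorphic to an open subset of a Lie group with a left-invariant
connection.
\end{lem}

\begin{proof}
The bracket $[e_1,e_2]=\nabla_{e_1}e_2-\nabla_{e_2}e_1-\T(e_1,e_2)$ is a
combination of $e_1,e_2$ with constant coefficients. After a constant change of
frame, $[e_1,e_2]=\varepsilon e_2$ with $\varepsilon\in\{0,1\}$. The dual
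$1$-forms then satisfy $d\eta^1=0$ and
$d\eta^2=-\varepsilon\,\eta^1\wedge\eta^2$, so that, near $x$, we have
$\eta^1=dt$ and $\exp(\varepsilon t)\,\eta^2=dz$ for some functions $t,z$. In
the coordinates $t,z$, the fields $e_1=\partial_t$ and
$e_2=\exp(\varepsilon t)\,\partial_z$ are left-invariant for the group
operation $(t,z)(t',z')=(t+t',z+\exp(\varepsilon t)z')$ on $\bbR^2$. Constant
Christoffel symbols in a left-invariant frame define a left-invariant
connection.
\end{proof}

\section{Frames with a scalar connection matrix}\label{ricci}
We include the proof of the following lemma, taken from
\cite[Sections 3--4]{derdzinski}, to keep the argument self-contained.

\begin{lem}\label{scalar}
Let $\nabla$ be a surface connection with skew-symmetric Ricci tensor. Near any
point there exist a frame $s$ and a $1$-form $\xi$ such that
$\nabla s_j=-\,\xi\otimes s_j$ for $j=1,2$.
\end{lem}

\begin{proof}
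Locally, $R=\zeta\otimes A$ for an area form $\zeta$ and a field $A$ of
endomorphisms. Since $0=\rho(u,u)=\zeta(u,Au)$ for all $u$, the endomorphism
$A$ preserves every tangent line, and hence is scalar. A $2$-form on a surface
being locally exact, $R=d\xi\otimes\Id$ for some local $1$-form $\xi$. The
connection $\nabla+\xi\otimes\Id$ has the curvature $R-d\xi\otimes\Id=0$, and
we let $s$ be a frame parallel for it.
\end{proof}

\section{Complementary matrix algebras}\label{algebra}
By a \emph{matrix algebra} we mean a vector subspace of $\gl$ which contains
$\Id$ and is closed under matrix multiplication. It contains the inverse of
each of its invertible elements $a$, since $(\det a)\,a^{-1}=(\tr a)\,\Id-a$.

\begin{lem}\label{compl}
If $\fh$ is a vector subspace of $\gl$ and $\Id\notin\fh$, then
$\gl=\fh\oplus\fk$ for some matrix algebra $\fk$.
\end{lem}

\begin{proof}
Among the matrix algebras $\fk$ with $\fh+\fk=\gl$, of which $\gl$ is one,
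choose one of the least dimension. Suppose that $0\ne A\in\fh\cap\fk$. As $A$
is not scalar, it fails to preserve some line $\bbR u$ in $\bbR^2$. The
elements of $\fk$ preserving this line form a matrix algebra $\fk'$. It is the
kernel of the linear functional $B\mapsto\det(u,Bu)$ on $\fk$, which is nonzero
at $A$. Thus $\fk=\fk'\oplus\bbR A$ and, as $A\in\fh$, we still have
$\fh+\fk'=\gl$. This contradicts the choice of $\fk$.
\end{proof}

\section{Locally homogeneous connections}\label{homog}
We call a tensor field on $\bs$ \emph{invariant} if it is preserved by all
affine diffeomorphisms between open subsets of $\bs$. The tensors $\T$ and $R$
are invariant, and so is the covariant derivative of any invariant tensor
field.

\begin{thm}[Derdzinski {\cite[Theorem~9.1]{derdzinski}}]\label{main}
If a connection $\nabla$ on a surface $\bs$, with arbitrary torsion, satisfies
\textup{(\ref{hyp})}, then there exists a Lie group with a left-invariant
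connection to which $\nabla$ is locally equivalent.
\end{thm}

\begin{proof}
Fix $x\in\bs$. By local homogeneity, it suffices to find near $x$ a frame as in
Lemma~\ref{lie}. Let $s$ and $\xi$ be given, near $x$, by Lemma~\ref{scalar}.

Among all finite lists of invariant tensor fields which include $\T$ and $R$,
choose a list $J$ minimizing the dimension of
\[
\fh=\{A\in\gl:A\cdot J[s](x)=0\}.
\]
Let $\sigma=(J,\nabla J)[s]$ be the component function of the longer list
$(J,\nabla J)$. By minimality, $\fh$ is also the annihilator of $\sigma(x)$ in
$\gl$.

The matrix $\Id\in\gl$ acts on the components of $\T$ and $R$ as multiplication
by $-1$ and $-2$. Hence, if $\Id\in\fh$, both tensors vanish at $x$, and so
everywhere, and any parallel frame will do. We may therefore assume that
$\Id\notin\fh$, and write $\gl=\fh\oplus\fk$ as in Lemma~\ref{compl}.

Local homogeneity and (\ref{cmp}.a) show that $\sigma$ takes values in the
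$\GL$-orbit $\mathcal O$ of $\sigma(x)$. The mapping $a\mapsto a\cdot\sigma(x)$
sends the open subset $\fk\cap\GL$ of $\fk$ into $\mathcal O$, and its
differential at $\Id$ is the isomorphism $\fk\to\gl/\fh$. By (\ref{orb}) and
the inverse mapping theorem, there is a smooth function $a$ near $x$, valued in
$\fk\cap\GL$, with $\sigma=a\cdot\sigma(x)$. We set $e=sa$. Then, by
(\ref{cmp}.a),
\begin{equation}\label{cst}
(J,\nabla J)[e]=\sigma(x)\quad\text{is constant.}
\end{equation}
In particular, the components of $\T$ in $e$ are constant.

Since $\nabla s_j=-\,\xi\otimes s_j$, the connection matrix of $e$ is
\begin{equation}\label{ome}
\omega=a^{-1}da-\xi\otimes\Id,
\end{equation}
which takes values in the matrix algebra $\fk$. On the other hand,
(\ref{cmp}.b) and (\ref{cst}) show that
\[
\omega(e_j)\cdot J[s](x)=(\nabla_{e_j}J)[e]
\]
is constant for $j=1,2$. As $\fh\cap\fk=\{0\}$, the operator
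$A\mapsto A\cdot J[s](x)$ is injective on $\fk$. Hence $\omega(e_1)$ and
$\omega(e_2)$ are constant, as required.
\end{proof}

\begin{rem}
Skew-symmetry of $\rho$ was used only to ensure that (\ref{ome}) is
$\fk$-valued, which holds because $\fk$ contains the scalar matrices. For the
round sphere, with $s$ orthonormal, $\fh=\mathfrak{so}(2)$ still has a
complementary matrix algebra, the triangular one, but no frame has a scalar
connection matrix.
\end{rem}

\section{Wong's coordinate form}\label{wong}
Lemma~\ref{scalar} also leads to Derdzinski's simplification of
\cite[Theorem~4.2]{wong}. The proof below is his, slightly shortened.

\begin{thm}[{\cite[Theorem~6.1]{derdzinski}}]
A torsionfree surface connection $\nabla$ has skew-symmetric Ricci tensor
precisely when, near each point, there are coordinates $y^1,y^2$ and a function
$\varphi$ such that $\vg_{11}^1=-\partial_1\varphi$,
$\vg_{22}^2=\partial_2\varphi$, and all other $\vg_{jk}^l$ vanish.
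\end{thm}

\begin{proof}
The stated form of $\nabla$ is equivalent to
\begin{equation}\label{alp}
\nabla\partial_j=\alpha_j\otimes\partial_j\ \ (j=1,2)\quad
\text{for some $1$-forms $\alpha_j$ with}\quad\alpha_2-\alpha_1=d\varphi.
\end{equation}
Indeed, in (\ref{alp}) the vanishing of torsion means that
$\alpha_1(\partial_2)=\alpha_2(\partial_1)=0$, and so
$\alpha_1=-\partial_1\varphi\,dy^1$ and $\alpha_2=\partial_2\varphi\,dy^2$.

If $\rho$ is skew-symmetric, take $s$ and $\xi$ from Lemma~\ref{scalar}, and
choose coordinates whose level curves are the integral curves of $s_2$ and
$s_1$. Then $\partial_j=f_js_j$ for some functions $f_j$ without zeros, and
(\ref{alp}) holds with $\alpha_j=d\log|f_j|-\xi$ and $\varphi=\log|f_2/f_1|$.
Conversely, (\ref{alp}) gives $R(u,v)\partial_j=-d\alpha_j(u,v)\,\partial_j$
and $d\alpha_1=d\alpha_2$. Thus $R=-d\alpha_1\otimes\Id$, and
$\rho=-d\alpha_1$ is skew-symmetric.
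\end{proof}

\end{document}
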